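# Optimal reference-free sensitivity of jets to medium effects in pp collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A search for jet quenching in high-activity proton–proton collisions has no medium-free sample to compare with, and the activity selection itself distorts jets. A recent X-SCAPE/JETSCAPE study compared seven observables with a simulated vacuum, found the dijet mass the most responsive, and left the separation from selection effects open. We optimize over all tests based on the primary radiation in a cone of radius $R$, without a vacuum reference, in the soft limit of the higher-twist kernel used by MATTER. The study has two parts. First, we find the exact limit on the sensitivity of any test that tolerates an unknown boost-invariant jet and an unknown flat background. The limit is attained asymptotically and has a closed form for every profile $\hat q(t)$. For a brick of length $L$, the information per jet is proportional to $\alpha_sC_R(\hat qL^3R^2)^2$. It is independent of the jet $p_{\rm T}$, whereas the information in the dijet mass and the groomed splitting falls as $p_{\rm T}^{-2}$. Second, we construct an observable from two nested cones. Under the same symmetry assumptions, its medium-free mean is exactly zero for any selection on total multiplicity. Its response to every nonzero $\hat q(t)$ is strictly positive, and it retains at least $3/8$ of the optimum when matched to the profile. All results are analytic and refer to the high-energy limit.

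## I. Introduction

High-multiplicity pp collisions display several collective phenomena, but parton energy loss has not been identified in them [1]. A short medium gives a small signal, and selecting active events changes jets even when no medium is present. The acoplanarity broadening measured by ALICE, for example, was traced to the event selection [2].

Fernando *et al.* [3] recently quantified the expected signal with X-SCAPE/JETSCAPE. For six brick configurations they compared dijet and single-jet distributions with a simulated vacuum. The dijet mass responded most clearly, generally increasing its departure from vacuum with $L$ and $\hat q$. In their hydrodynamic calculation no single observable, groomed or ungroomed, established quenching. They also noted that a measurement would need a reference that reproduces the selection effects.

Other work treats parts of this problem. Flattenicity reduces the selection bias in PYTHIA [4], a rescaled energy correlator reduces the bias caused by energy loss [5], and subtracted cumulants remove uncorrelated backgrounds [6]. Discriminating power has been optimized with machine learning [7,8] and, most recently, with fractional energy correlators [9]. Those optimizations compare simulated quenched jets with a known vacuum. We are not aware of a bound on what can be achieved when the vacuum is unknown.

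We derive such a bound and construct observables that reach it, using several established ideas. Boost invariance along a jet underlies the universality of power corrections [10] and the uniformity of the Lund plane [11], whose angular dependence has been used to study quenching [12,13]. Analytic likelihoods for independent emissions were developed for quark–gluon discrimination [14,15]. The $\theta^2$ growth of the higher-twist correction is known from energy correlators [16,17]. Projecting out nuisance parameters is the efficient-score method of statistics [18].

Section II defines the medium and medium-free ensembles, and Sec. III identifies the observables that need no reference. Section IV gives the sensitivity limit and applies it to the bricks of Ref. [3]. Section V presents the two-cone observable and the corrections expected in real collisions. We conclude in Sec. VI. Supporting calculations are collected in Appendix A.

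## II. Framework and event model

A particle is described by its transverse momentum $\omega$ relative to the beam and its position $\boldsymbol\theta$ in the rapidity–azimuth plane, measured from a recoil-free axis of a central jet. Its momentum transverse to the jet is $k=\omega\theta$. We work at $\theta\ll1$ and $\omega\ll p_{\rm T}$, with $\hbar=c=1$.

### A. Controlled medium calculation

In MATTER, the medium multiplies the vacuum splitting function by $1+K$, where [19,20]

$$K=\frac{4}{y(1-y)Q^2}\int_0^{u_0\tau_f}dt\,\hat q(t)\sin^2\frac{t}{2\tau_f}.$$

Here $y$ is the momentum fraction, $Q^2$ is the virtuality and $\tau_f$ is the formation time. For soft gluons, $y(1-y)Q^2=k^2$ and $\tau_f=2/(\omega\theta^2)$. At fixed coupling the primary emissions form a Poisson process with intensity

$$dN=\bar\alpha\,(1+K)\,\frac{d\omega}{\omega}\frac{d\theta}{\theta},\qquad \bar\alpha=\frac{2\alpha_sC_R}{\pi},\tag{1}$$

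where

$$K=\frac{\theta^2}{2}\,\Phi\!\left(\frac{\omega\theta^2}{2}\right),\qquad \Phi(v)=\int dt\,\hat q(t)\,t^2f(vt),\qquad f(u)=\frac{1-\cos u}{u^2}\,\Theta(u_0-u).\tag{2}$$

Equations (1) and (2) define our medium model. We allow $u_0=\infty$, the uncut kernel, or any $0<u_0\le2\pi$, which includes the value $1.8$ of Ref. [20]. The profile $\hat q(t)$ is any nonnegative integrable function that vanishes for $t>L$. Point masses are also allowed.

Since $0\le f\le f(0)=1/2$,

$$0\le K\le\frac{\theta^2}{4}\int dt\,\hat q\,t^2,\tag{3}$$

and the upper bound is approached when $\tau_f\gg L$. In that regime the extra gluons are uniform in $d^2\theta$, exactly like an underlying event. The leading medium signal therefore cannot be identified without a reference.

### B. Medium-free events with an activity selection

Two groups of Lorentz transformations act simply in these coordinates:

$$B_\eta:(\omega,\boldsymbol\theta)\mapsto(e^\eta\omega,\,e^{-\eta}\boldsymbol\theta),\qquad S_{\mathbf a}:(\omega,\boldsymbol\theta)\mapsto(\omega,\,\boldsymbol\theta+\mathbf a).$$

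Soft radiation from the hard parton is invariant under the boosts $B_\eta$. A background that is flat across the jet is invariant under the shifts $S_{\mathbf a}$.

We describe an event as a superposition of clusters, which are finite sets of particles such as the hadrons from one gluon. A jet cluster has the form $B_\eta C$ and a background cluster has the form $S_{\mathbf a}C$. We call $C$ the shape of the cluster and $\eta$ or $\mathbf a$ its position. Let $Z$ contain all other information:

- the hard kinematics and flavors;
- the numbers, types and shapes of the clusters;
- the complete record of everything that cannot reach the measured region.

**Definition.** An ensemble is *symmetric* if, given $Z$, the position of each cluster is uniform over a set containing every position from which it can place a particle in the measured region. The mean number of particles in that region is assumed finite. A *selection* is any function of $Z$.

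No independence between clusters is required. The definition covers independent soft emission with any running coupling, any quark–gluon mixture and any boost-invariant hadronization. It also covers flat backgrounds with arbitrary spectra and fluctuations.

The total charged multiplicity depends only on $Z$. It is therefore an allowed selection even when it includes the hadrons of the jet, as the estimator of Ref. [3] does. A cut on jet $p_{\rm T}$ is allowed at leading power in $\omega/p_{\rm T}$. Corrections to this description are discussed in Sec. V.

## III. Observables

A *weight* is a bounded function $w(\omega,\theta)$ with compact support in $\omega>0$, $0<\theta\le R$. It defines the jet observable

$$O_w=\sum_i w(\omega_i,\theta_i).$$

We call $w$ a *null weight* if

$$\int\frac{d\theta}{\theta}\,w(k/\theta,\theta)=0\ \ \text{for every }k,\qquad \int\theta\,d\theta\,w(\omega,\theta)=0\ \ \text{for every }\omega.\tag{4}$$

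**Proposition 1.** The mean of $O_w$ vanishes in every symmetric ensemble, under every selection, if and only if $w$ is a null weight.

*Proof.* Fix $Z$ and one particle of one cluster. In a jet cluster, varying the position leaves $k$ fixed and makes $\ln\theta$ uniform. The mean contribution is then proportional to the first integral in Eq. (4). In a background cluster, $\omega$ is fixed and $\boldsymbol\theta$ is uniform, which gives the second integral. Hence $E[O_w|Z]=0$, and reweighting $Z$ cannot change this. Conversely, ensembles of one-particle clusters with a given $k$ or $\omega$ isolate each integral. ∎

The same argument shows that the mean density per unit $\ln\omega\,\ln\theta$ has the form

$$\rho=a(k)+\theta^2b(\omega).\tag{5}$$

A selection changes the functions $a$ and $b$ but preserves this form. A medium violates it.

To measure the violation, define

$$\langle g,h\rangle=\int_0^\infty\frac{d\omega}{\omega}\int_0^R\frac{d\theta}{\theta}\,g\,h,\qquad s=\frac{\theta^2}{R^2},\qquad \Omega=\frac{\omega R^2}{2}.$$

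At fixed $\omega$, the orthogonal projection of $K$ onto the flat shape $\theta^2$ is

$$\bar K=\frac{\theta^2}{2}\,\bar\Phi(\Omega),\qquad \bar\Phi(\Omega)=\int_0^1 2s\,ds\,\Phi(\Omega s)\ge0.\tag{6}$$

The residual and its squared norm are

$$w_*=K-\bar K,\qquad I_*=\bar\alpha\,\|w_*\|^2.\tag{7}$$

We call $I_*$ the reference-free information per jet. Theorem 2 shows that it is finite without an infrared or ultraviolet cutoff.

## IV. Controlled medium results

### A. Sensitivity limit

A *test* is any decision rule applied to the momenta of the primary emissions of $N$ independent jets, within any compact window $W$ inside the cone. It may be nonlinear or machine learned. It is *reference free at level* $\delta<1/2$ if its false-alarm probability is at most $\delta$ in every symmetric ensemble. Let $\mathcal G$ be the standard normal distribution function, with $\mathcal G(z_\delta)=1-\delta$.

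**Theorem 1.**

(a) A reference-free test that detects the medium of Eq. (1) with probability at least $1/2$ requires

$$N\ge\frac{1}{I_*}\ln\frac{1}{4\delta(1-\delta)}.\tag{8}$$

(b) Replace $\hat q$ by $\epsilon\hat q$ and let $\epsilon\to0$ with $N\epsilon^2\to n$. With $I_*$ evaluated for $\hat q$, the limiting detection probability of any reference-free test is at most

$$\mathcal G\big(\sqrt{nI_*}-z_\delta\big).\tag{9}$$

(c) The bound (9) is approached arbitrarily closely by the statistic $\sum_jO_{w,j}/(\sum_jO_{w,j}^2)^{1/2}$, summed over jets, for suitable null weights $w$. This statistic is asymptotically standard normal in every symmetric ensemble with finite nonzero variance.

*Proof.* Let $P_1$ be the process (1), and let $P_0$ be the Poisson process with intensity $\bar\alpha(1+\bar K)$. By Eq. (6), $P_0$ is a vacuum jet plus a flat background with $b=\bar\alpha\bar\Phi/2\ge0$. It is therefore a symmetric ensemble.

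(a) Put $x=1+K$ and $y=1+\bar K$. The relative entropy per jet is

$$D(P_1\|P_0)=\bar\alpha\int_W\Big[x\ln\frac xy-x+y\Big]\le\frac{\bar\alpha}{2}\int_W(x-y)^2\le\frac{I_*}{2}.$$

The first inequality is Taylor's theorem: the bracket and its derivative vanish at $x=y$, and its second derivative $1/x$ is at most 1 for $x\ge1$.

Relative entropy adds over jets and cannot increase when the data are reduced to a binary decision. For a decision taken with probability at least $1/2$ under $P_1$ and at most $\delta$ under $P_0$, it is at least $\frac12\ln[1/(4\delta(1-\delta))]$. This gives Eq. (8).

(b) The log-likelihood ratio of the $N$ jets is

$$\Lambda=\sum_i g(\omega_i,\theta_i)-N\bar\alpha\epsilon\int_Ww_*,\qquad g=\ln\frac{1+\epsilon K}{1+\epsilon\bar K}=\epsilon w_*+O(\epsilon^2),$$

uniformly on $W$. The $j$th cumulant of a Poisson sum is the integral of $g^j$ against the intensity. With $I_W=\bar\alpha\int_Ww_*^2$, the variance of $\Lambda$ tends to $nI_W$ under either hypothesis, and all higher cumulants tend to zero. The mean tends to $-nI_W/2$ under $P_0$ and to $+nI_W/2$ under $P_1$.

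By the Neyman–Pearson lemma, the limiting power is at most $\mathcal G(\sqrt{nI_W}-z_\delta)$. Since $I_W\le I_*$, Eq. (9) follows.

(c) A null weight is orthogonal to the constant 1 and to $\bar K$. In the medium, $O_w$ thus has mean $\epsilon\bar\alpha\langle w,w_*\rangle$ and variance $\bar\alpha\|w\|^2+O(\epsilon)$. The central limit theorem gives Eq. (9) with $I_*$ replaced by $\bar\alpha\langle w,w_*\rangle^2/\|w\|^2$. Appendix A 1 constructs null weights that converge to $w_*$ in norm, so this ratio approaches $I_*$. The last statement follows from Proposition 1 and the central limit theorem. ∎

The proof of (b) uses only the asymptotic false-alarm rate under $P_0$. The test in (c) has rate $\delta$ there, so the bound and the construction match.

### B. Closed form for an arbitrary profile

**Theorem 2.** The information is

$$I_*=\frac{\bar\alpha R^4}{16}\iint dt\,dt'\;\hat q(t)\,\hat q(t')\,t^2t'^2\;G\!\left(\ln\frac{t}{t'}\right),\tag{10}$$

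where

$$G(x)=\int\frac{dp}{2\pi}\,e^{ipx}\,\frac{|m(p)|^2}{4+p^2},\qquad m(p)=-\int_0^\infty u^{ip}\,df(u).\tag{11}$$

The function $G$ is strictly positive, and $e^{2x}G(x)$ is strictly increasing. For the uncut kernel,

$$|m(p)|^2=\frac{(\pi p/2)\coth(\pi p/2)}{(1+p^2)(4+p^2)}.\tag{12}$$

*Proof.* Let $s$ and $s'$ be independent with density $2s$ on $(0,1)$. Since $d\theta/\theta=ds/2s$, Eq. (7) becomes

$$\|w_*\|^2=\frac{R^4}{16}\int\frac{d\Omega}{\Omega}\;\frac12\,E\big[\Phi(\Omega s)-\Phi(\Omega s')\big]^2.\tag{13}$$

The signed measure $\mu=-df$ is finite and has total mass $1/2$. Write $f(u)=\int\Theta(u'-u)\,\mu(du')$ and transform each step function. This gives

$$\int\frac{d\Omega}{\Omega}\,\Omega^{ip}\big[\Phi(\Omega s)-\Phi(\Omega s')\big]=\frac{m(p)\,\mathcal Q(p)}{ip}\big(s^{-ip}-s'^{-ip}\big),\qquad \mathcal Q(p)=\int dt\,\hat q\,t^{2-ip}.\tag{14}$$

Because $E\,s^{ip}=2/(2+ip)$, we have $\frac12E|s^{-ip}-s'^{-ip}|^2=p^2/(4+p^2)$. Plancherel's theorem then yields

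$$I_*=\frac{\bar\alpha R^4}{16}\int\frac{dp}{2\pi}\,\frac{|\mathcal Q|^2|m|^2}{4+p^2},\tag{15}$$

which is Eq. (10).

For $u_0=\infty$ and $0<\mathrm{Re}\,\sigma<1$, integration by parts gives $-\int u^\sigma df=\sigma\,\Gamma(\sigma-2)\cos(\pi\sigma/2)$. Letting $\sigma\to ip$ and using $|\Gamma(1+ip)|^2=\pi p/\sinh\pi p$ gives Eq. (12).

We next show that $4|m|^2$ is the characteristic function of a random variable $Y$ that is unbounded above.

For $u_0\le2\pi$, the function $f$ is nonincreasing, so $2\mu$ is a probability measure whose support reaches $u=0$. Take $Y=\ln(u/u')$, with $u$ and $u'$ drawn independently from it.

For $u_0=\infty$, the product formulas for $\sinh$ and $\cosh$ give

$$4|m|^2=\frac{1}{1+p^2/4}\prod_{j\ge1}\frac{1+p^2/(2j+1)^2}{1+p^2/(2j)^2}.$$

The prefactor is the characteristic function of a Laplace distribution. Each factor of the product describes a mixture of a point mass at zero, with probability $(2j)^2/(2j+1)^2$, and a Laplace distribution. The product is continuous at $p=0$, so Lévy's continuity theorem supplies $Y$. Its Laplace summand makes it unbounded above.

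The inverse transform of $1/(4+p^2)$ is $e^{-2|x|}/4$. In both cases, therefore,

$$G(x)=\frac1{16}E\,e^{-2|x-Y|},\qquad e^{2x}G(x)=\frac1{16}E\min\big(e^{2Y},e^{4x-2Y}\big).$$

The first expression is positive. The second is strictly increasing because $Y>x$ has positive probability for every $x$. ∎

Since $G>0$, adding matter anywhere along the path strictly increases $I_*$. The ordering with $L$ and $\hat q$ seen for the dijet mass in Ref. [3] thus holds exactly for the optimal sensitivity, at all parameter values. The radius dependence is opposite to that of the yields: $I_*$ grows as $R^4$.

### C. Brick results

For constant $\hat q$ on $0<t<L$, we have $|\mathcal Q|^2=\hat q^2L^6/(9+p^2)$. The integral (15) is evaluated in Appendix A 2. For the uncut kernel,

$$\boxed{I_*=\frac{23+64\ln2-5\pi^2}{115200}\;\bar\alpha X^2\simeq1.564\times10^{-4}\,\bar\alpha X^2,\qquad X=\hat qL^3R^2.}\tag{16}$$

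The cut $u_0=1.8$ multiplies this by a factor between 1.37 and 1.48. Starting the medium at time $\tau_0$ multiplies it by a factor between $[1-(\tau_0/L)^3]^2$ and 1. The latter bound follows from the triangle inequality for $\|w_*\|$.

Table I evaluates Eq. (16) for the lengths and transport coefficients of Ref. [3].

**Table I.** Parton-level results for gluon jets with $\alpha_s=0.25$, $R=0.4$, $u_0=\infty$ and no underlying event. $N_{\min}=13.68/I_*$ is the bound (8) at the $5\sigma$ level. With $N_2$ jets, the mean of the two-cone observable of Sec. V A is at least five standard errors.

| $\hat q$ (GeV²/fm) | $L$ (fm) | $X$ | $I_*$ | $N_{\min}$ | $N_2$ |
|---|---|---|---|---|---|
| 0.25 | 0.5 | 0.128 | $1.2\times10^{-6}$ | $1.1\times10^{7}$ | $5.5\times10^{7}$ |
| 0.25 | 1.0 | 1.03 | $7.9\times10^{-5}$ | $1.7\times10^{5}$ | $9.2\times10^{5}$ |
| 0.25 | 2.0 | 8.22 | $5.0\times10^{-3}$ | $2.7\times10^{3}$ | $2.3\times10^{4}$ |
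| 0.50 | 0.5 | 0.257 | $4.9\times10^{-6}$ | $2.7\times10^{6}$ | $1.4\times10^{7}$ |
| 0.50 | 1.0 | 2.05 | $3.2\times10^{-4}$ | $4.3\times10^{4}$ | $2.5\times10^{5}$ |
| 0.50 | 2.0 | 16.4 | $2.0\times10^{-2}$ | $6.7\times10^{2}$ | $7.9\times10^{3}$ |

### D. Comparison with groomed and dijet observables

Suppose now that the vacuum is known perfectly. The Fisher information for a weak medium carried by all primary emissions with $\omega>\omega_0$ is $\bar\alpha\int K^2$ over that region.

At fixed $\omega$, Eq. (2) gives $\int K^2\,d\theta/\theta=(2\omega^2)^{-1}\int v\,\Phi^2dv$. Minkowski's inequality and $\int uf^2du\le\int_0^\infty x^{-3}\sin^4x\,dx=\ln2$ then give

$$I(\omega>\omega_0)\le\frac{\bar\alpha\ln2}{4\omega_0^2}\left(\int dt\,\hat q\,t\right)^2.\tag{17}$$

For the brick kernels of Sec. IV C this becomes

$$I(\omega>\omega_0)<70\left(\frac{\omega_L}{\omega_0}\right)^2I_*,\qquad \omega_L=\frac{2}{R^2L}.$$

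At $R=0.4$, $\omega_L\simeq2.5\ {\rm GeV}\times({\rm fm}/L)$. Projection can only reduce a norm, so at least half of $I_*$ comes from $\omega<12\,\omega_L$. The signal resides at energies fixed by the medium, whatever the jet momentum.

In the soft limit, the splitting tagged by Soft Drop with $\beta=0$ [21] is determined by emissions with $\omega>z_{\rm cut}p_{\rm T}$. Equation (17) therefore bounds the information in any function of that splitting, including its angle and mass. For $z_{\rm cut}=0.1$, the bound lies below $I_*$ when $p_{\rm T}>84\,\omega_L$.

For the spectra we use the standard first-order estimate [22]. A spectrum with power index $n_s$ is suppressed by the fraction $n_s\Delta E/p_{\rm T}$. The same holds for the mass of a balanced dijet, whose relative shift is the average of the two relative momentum shifts. Since $\int f\,du\le\pi/2$, the mean energy radiated into $R<\theta<1$ obeys

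$$\Delta E\le\frac{\pi}{2}\,\bar\alpha\,\ln\frac1R\int dt\,\hat q\,t.$$

The squared significance per event is $(n_s\Delta E/p_{\rm T})^2$. For $n_s=5$ and the parameters of Table I, it is at most about $(100\,\omega_L/p_{\rm T})^2I_*$.

Above $p_{\rm T}\simeq100\,\omega_L$, the reference-free optimum thus exceeds what these observables provide with a perfect reference. Its advantage grows as $p_{\rm T}^2$.

## V. Toward realistic pp collisions

### A. A two-cone observable

The profile in a real collision is unknown, so it is useful to have one observable that responds to all profiles. Choose any nonzero trial profile $\hat q_0$ and let $w_0$ be its residual (7). For example, scattering at a single time $t_0$ with the uncut kernel gives

$$w_0\propto\theta^2\left[f\!\left(\frac{\omega\theta^2t_0}{2}\right)-\frac{2}{\xi^2}\int_0^\xi\frac{1-\cos u}{u}\,du\right]\Theta(R-\theta),\qquad \xi=\frac{\omega R^2t_0}{2}.$$

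For $\lambda>1$, define the boost $Tw(\omega,\theta)=w(\omega/\lambda,\lambda\theta)$ and set

$$w_\lambda=w_0-Tw_0.\tag{18}$$

This subtracts from the cone $R$ a boosted copy in the cone $R/\lambda$ of the same jet.

Each term satisfies the second condition in Eq. (4), and their difference satisfies the first. To obtain compact support, truncate $w_0$ as in Appendix A 1 before subtracting. The result is exactly a null weight. The formulas below are the limits reached as the truncation is removed.

**Theorem 3.** For every nonzero profile $\hat q$, with $x=\ln(t/t')$,

$$E\,O_{w_\lambda}=\frac{\bar\alpha R^4}{16}\iint dt\,dt'\,\hat q(t)\,\hat q_0(t')\,t^2t'^2\left[G(x)-\frac{G(x-\ln\lambda)}{\lambda^2}\right]>0.\tag{19}$$

If $\hat q_0\propto\hat q$, then

$$\frac{(E\,O_{w_\lambda})^2}{{\rm Var}_{\rm vac}\,O_{w_\lambda}}\ge\frac{1-\lambda^{-2}}{2}\,I_*.\tag{20}$$

*Proof.* The mean is $\bar\alpha\langle w_\lambda,K\rangle$. The term $\langle w_0,K\rangle=\langle w_0,w_*\rangle$ is the bilinear form associated with Eq. (10).

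For the second term, a change of variables replaces $K$ by

$$K(\lambda\omega,\theta/\lambda)=\lambda^{-2}\,\frac{\theta^2}{2}\,\Phi\!\left(\frac{\omega\theta^2}{2\lambda}\right).$$

This supplies the factor $\lambda^{-2}$ and moves the measure $\hat q\,t^2dt$ from $t$ to $t/\lambda$, giving Eq. (19). The bracket there equals $e^{-2x}$ times the increase of $e^{2y}G(y)$ between $y=x-\ln\lambda$ and $y=x$. It is positive by Theorem 2.

Now take $w_0=w_*$ and define $r_j=\langle T^jw_*,w_*\rangle/\|w_*\|^2$. The same calculation shows that $r_j>0$ and that $\lambda^{2j}r_j$ is an average of $\cos(jp\ln\lambda)$ over the positive integrand of Eq. (15). Hence

$$0<r_j\le\lambda^{-2j}.\tag{21}$$

Since $T$ preserves the norm, the mean is $(1-r_1)I_*$ and the vacuum variance is $2(1-r_1)I_*$. Equation (20) follows. ∎

For $\lambda=2$, the cones can be the two radii $0.4$ and $0.2$ used in Ref. [3], and the efficiency is at least $3/8$. By Eq. (3), a brick raises the variance by at most the factor $1+X/12$. This gives the last column of Table I,

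$$N_2=\frac{200}{3}\,\frac{1+X/12}{I_*}.$$

A flat Poisson background of density at most $\beta_b\bar\alpha$ leaves the mean unchanged and adds $\beta_b$ to $1+X/12$.

Two effects preserve the sign of Eq. (19). The first is event-by-event fluctuation of the medium. The response is linear in $\hat q$, so it depends only on the average profile in the selected class. This assumes that the selection does not involve the measured gluons, as with a forward estimator. A selection that does involve them reweights the signal, although Proposition 1 still fixes the medium-free mean at zero.

The second is collinear fragmentation with a scale-independent distribution $D(z)$. It replaces $K(\omega,\theta)$ by $\int dz\,D(z)K(\omega/z,\theta)$. This shifts $x$ by $-\ln z$ inside a positive average of Eq. (19).

### B. Recoil, logarithms and curved backgrounds

QCD does not obey Eq. (5) exactly. Recoil produces powers of $\omega/p_{\rm T}$. Flavor evolution, clustering and secondary radiation produce logarithms of $\omega$ at fixed $k$ [23]. The azimuthally averaged background may also be curved across the cone. We therefore enlarge Eq. (5) to

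$$\rho=\sum_{n=0}^{n_0}\sum_{l=0}^{l_0}a_{nl}(k)\,\omega^n\ln^l\omega+\sum_{j=0}^db_j(\omega)\,\theta^{2j+2},\tag{22}$$

with arbitrary coefficient functions.

**Proposition 2.** Among weights whose mean vanishes for every density (22), the supremum of $\bar\alpha\langle w,K\rangle^2/\|w\|^2$ is

$$I_d=\frac{\bar\alpha R^4}{16}\int\frac{dp}{2\pi}\,\frac{|\mathcal Q|^2|m|^2\,(1+p^2)}{[(d+1)^2+p^2]\,[(d+2)^2+p^2]}.\tag{23}$$

It does not depend on $n_0$ or $l_0$.

The proof is given in Appendix A 3. For $d=0$, Eq. (23) equals $I_*$. Any finite number of recoil and logarithmic terms can thus be removed at no cost in the high-energy limit.

Allowing curvature, $d=1$, multiplies the integrand of Eq. (15) by $(1+p^2)/(9+p^2)$. It therefore costs at most a factor of nine. The information is positive for every finite $d$ and tends to zero as $d\to\infty$, so some smoothness of the background is indispensable.

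As an explicit example, take $\lambda=2$ and the three-cone weight $(1-T)(1-T/2)w_*$. It also cancels the leading recoil term $a_{10}(k)\,\omega$. Its efficiency is

$$\frac{\left(1-\frac32r_1+\frac12r_2\right)^2}{\frac72-\frac92r_1+r_2}>0.16.$$

To check this, call the bracket in the numerator $\nu$. Equation (21) gives $\nu\ge5/8$, and the denominator is at most $3\nu+1/2$.

## VI. Conclusion

We have determined how well the primary radiation in a jet cone can reveal a small medium when no vacuum reference exists. Reference [3] ranked a finite set of observables against a known vacuum. Theorems 1 and 2 give the optimum over all tests of this radiation, for every medium profile, with the jet density and the flat background unknown. Theorem 3 provides one observable with a vanishing medium-free mean and a strictly positive response to every profile.

These statements are exact for the ensembles of Sec. II. They are not a calculation of the full X-SCAPE shower. The signal assumes soft primary gluons, fixed coupling and the higher-twist kernel. The bound does not cover additional information from outside the cone or from the internal structure of the emitted subjets.

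At finite jet momentum the symmetry corrections matter. For a weak medium, the recoil bias of the two-cone observable can exceed the signal. Each boosted copy used to cancel a correction also requires more range in $\omega$. An experimental application should use the weights of Proposition 2 and calculate their residual bias, which we have not done. Table I gives statistical benchmarks for such a study.

## Appendix A: Mathematical details

### 1. Construction of null weights

Let $V_d$ be the space of square-integrable functions on the cone that are orthogonal to $\theta^2,\ldots,\theta^{2d+2}$ at almost every $\omega$. We show that weights annihilating all densities (22) are dense in $V_d$. The case $n_0=l_0=d=0$ is the one used in Theorem 1, since $w_*\in V_0$.

Given $v\in V_d$, choose a weight $v_1$ with $\|v-v_1\|<\varepsilon$. Fix bounded functions $h_j(\theta)$ supported in $[R/2,R]$ with $\int h_j\,\theta^{2i+2}\,d\theta/\theta=\delta_{ij}$ for $0\le i,j\le d$. Set

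$$v_2=v_1-\sum_{j=0}^dh_j(\theta)\int\frac{d\theta'}{\theta'}\,\theta'^{\,2j+2}\,v_1(\omega,\theta').$$

This is a weight in $V_d$. The integrals are unchanged if $v_1$ is replaced by $v_1-v$, so the Cauchy–Schwarz inequality gives $\|v_2-v_1\|\le C\varepsilon$.

Choose $\lambda$ so large that the copies $T^jv_2$ have disjoint supports in $\omega$. All of them lie in $V_d$ and have the same norm. Define $w=P(T)v_2$, where

$$P(x)=\prod_{n=0}^{n_0}\left[1-\frac1J\sum_{j=1}^J\left(\frac{x}{\lambda^n}\right)^j\right]^{l_0+1}.$$

The quantity $\langle T^jv_2,\,a(k)\,\omega^n\ln^l\omega\rangle$ equals $\lambda^{nj}$ times a polynomial in $j$ of degree at most $l$. Since $P$ has a zero of order $l_0+1$ at $\lambda^n$, the weight $w$ annihilates every such term.

Each inner sum in $P$, including the factor $1/J$, has coefficients with $\ell^1$ norm at most 1 and $\ell^2$ norm at most $J^{-1/2}$. Expanding the product and using Young's inequality gives

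$$\|w-v_2\|\le2^{(n_0+1)(l_0+1)}J^{-1/2}\|v_2\|.$$

This tends to zero as $J\to\infty$, which proves density.

### 2. Brick constants

Write $I_*=\bar\alpha\,c\,X^2/16$. Equation (15) gives

$$c=\int\frac{dp}{2\pi}\frac{|m|^2}{(4+p^2)(9+p^2)}=\frac13\int_0^\infty dx\,e^{-3x}G(x).$$

For the uncut kernel, close the contour in Eq. (11) in the upper half-plane. The pole at $p=i$ is cancelled by a zero of $\coth$. There remain a triple pole at $2i$ and simple poles at $2ij$ for $j\ge2$. For $x\ge0$ they give

$$G(x)=\frac{e^{-2x}}{24}\left[\frac{x^2}{2}+\frac{4x}{3}+\frac{199}{144}-\frac{\pi^2}{12}\right]+\sum_{j\ge2}\frac{j\,e^{-2jx}}{8(4j^2-1)(j^2-1)^2}.$$

It follows that

$$3c=\frac{6079}{432000}-\frac{\pi^2}{1440}+\frac18\sum_{j\ge2}\frac{j}{(4j^2-1)(2j+3)(j^2-1)^2}.$$

The summand equals

$$\frac{1}{9(2j-1)}+\frac{2}{9(2j+1)}-\frac{3}{25(2j+3)}-\frac{23}{450(j-1)}-\frac{1}{18(j+1)}+\frac{1}{60(j-1)^2}-\frac{1}{12(j+1)^2},$$

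and its sum is $\frac{16}{75}\ln2-\frac{\pi^2}{90}-\frac{1939}{54000}$. Hence

$$c=\frac{23+64\ln2-5\pi^2}{7200}\simeq0.002502,$$

which proves Eq. (16).

For $u_0=1.8$, use instead

$$c=\iint\mu(du)\,\mu(du')\,h\!\left(\ln\frac{u}{u'}\right),\qquad h(x)=\frac{e^{-2|x|}}{20}-\frac{e^{-3|x|}}{30},\qquad 0<h\le\frac1{60}.$$

The measure $\mu$ has an atom of mass $0.37877$ at $u_0$ and a continuous part of mass $0.12123$. Integrating the power series of $-f'$ gives $0.05839$ and $0.04621$ for the second and third moments of $u/u_0$ over the continuous part.

The atom–atom term is then $0.002391$, and the two cross terms total $0.001045$. The remaining term lies between zero and $0.12123^2/60$. Thus $0.00343<c<0.00369$.

### 3. Proof of Proposition 2

Every admissible weight lies in $V_d$, and Appendix A 1 shows that these weights are dense in it. By the Cauchy–Schwarz inequality, the supremum is $\bar\alpha$ times the squared norm of the residual of $K$ after projecting out $\theta^2,\ldots,\theta^{2d+2}$ at each $\omega$.

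Let $p_j(s)$ be the orthonormal polynomials for the measure $2s\,ds$. The residual is obtained by subtracting from the inner expectation in Eq. (13) the squared coefficients of $\Phi(\Omega s)$ along $p_1,\ldots,p_d$. These polynomials have zero mean, so Eq. (14) gives the transform of each coefficient as

$$\frac{m\,\mathcal Q}{ip}\int_0^1 2s\,ds\;p_j(s)\,s^{-ip}.$$

Plancherel's theorem therefore replaces the factor $p^2/(4+p^2)$ in the proof of Theorem 2 by the squared distance from $s^{-ip}$ to the polynomials of degree at most $d$.

The Gram matrix of powers, $\int2s\,ds\,s^a\overline{s^b}=2/(a+\bar b+2)$, is a Cauchy matrix. The ratio of Gram determinants gives the classical Müntz distance [24],

$$\prod_{j=0}^d\frac{j^2+p^2}{(j+2)^2+p^2}=\frac{p^2(1+p^2)}{[(d+1)^2+p^2]\,[(d+2)^2+p^2]}.$$

Substitution yields Eq. (23). ∎

## References

[1] J. F. Grosse-Oetringhaus and U. A. Wiedemann, arXiv:2407.07484.

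[2] ALICE Collaboration, JHEP **05** (2024) 229.

[3] L. Fernando, C. A. Pruneau, J. Putschke, A. Majumder, V. Gonzalez, O. Sheibani, A. Raj, and D. Abdallah, arXiv:2611.11012.

[4] J. E. Muñoz Méndez and A. Ortiz, arXiv:2610.04097.

[5] C. Andres, J. Holguin, R. Kunnawalkam Elayavalli, and J. Viinikainen, arXiv:2409.07514.

[6] Y.-T. Chien, D. Kang, K. Lee, and Y. Makris, arXiv:1812.06977.

[7] Y. S. Lai, J. Mulligan, M. Płoskoń, and F. Ringer, arXiv:2111.14589.

[8] M. Crispim Romão, J. G. Milhano, and M. van Leeuwen, arXiv:2304.07196.

[9] S. Alipour-fard, A. Budhraja, A. S. Kudinoor, J. Thaler, and W. J. Waalewijn, arXiv:2612.12024.

[10] C. Lee and G. Sterman, Phys. Rev. D **75**, 014022 (2007).

[11] F. A. Dreyer, G. P. Salam, and G. Soyez, JHEP **12** (2018) 064.

[12] L. Cunqueiro *et al.*, arXiv:2311.07643.

[13] CMS Collaboration, arXiv:2602.09271.

[14] C. Frye, A. J. Larkoski, J. Thaler, and K. Zhou, arXiv:1704.06266.

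[15] S. Bright-Thonney, I. Moult, B. Nachman, and S. Prestel, arXiv:2207.12411.

[16] Y. Fu, B. Müller, and C. Sirimanna, arXiv:2411.04866.

[17] C. Andres, F. Dominguez, J. Holguin, C. Marquet, and I. Moult, arXiv:2411.15298.

[18] A. W. van der Vaart, *Asymptotic Statistics* (Cambridge University Press, 1998), Chap. 25.

[19] X.-F. Guo and X.-N. Wang, Phys. Rev. Lett. **85**, 3591 (2000).

[20] S. Cao and A. Majumder, arXiv:1712.10055, Eqs. (1)–(3).

[21] A. J. Larkoski, S. Marzani, G. Soyez, and J. Thaler, JHEP **05** (2014) 146.

[22] R. Baier, Yu. L. Dokshitzer, A. H. Mueller, and D. Schiff, JHEP **09** (2001) 033.

[23] A. Lifson, G. P. Salam, and G. Soyez, JHEP **10** (2020) 170.

[24] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995), Chap. 4.
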